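# Calderón couples: uniformity, duality, and Kalton's shift problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle three structural questions about Calderón ($K$-monotone) couples.

1. A Calderón couple need not be uniform. It is automatically uniform if its sum space is separable, if it is a dual couple, or if it consists of Banach function lattices with the Fatou property.
2. The dual of every regular Calderón couple is a uniform Calderón couple. For Fatou lattices, the Calderón property is invariant under Köthe duality.
3. Kalton's right and left shift properties are not equivalent. We construct a rearrangement invariant space $Y$ on $[0,1]$ such that $(Y,L_\infty)$ is a Calderón couple and $(L_1,Y)$ is not.

## 1. Introduction

Scalars are real. For a Banach couple $X=(X_0,X_1)$ put $\Sigma=X_0+X_1$, $\Delta=X_0\cap X_1$, and
$$K(t,x)=\inf_{x=x_0+x_1}\big(\|x_0\|_0+t\|x_1\|_1\big),\qquad J(t,x)=\max(\|x\|_0,t\|x\|_1).$$
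Write $y\prec x$ if $K(t,y)\le K(t,x)$ for all $t>0$. An *operator on $X$* is a linear map $T$ on $\Sigma$ with $\|T\|=\max_j\|T\|_{X_j\to X_j}<\infty$.

The couple is a *Calderón couple* if $y\prec x$ implies $y=Tx$ for some operator $T$ on $X$. Equivalently, all its interpolation spaces are $K$-monotone. It is a *uniform* Calderón couple if $\|T\|$ can be bounded independently of $x$ and $y$. A couple is *regular* if $\Delta$ is dense in $X_0$ and in $X_1$. Function lattices are over a common $\sigma$-finite measure space and have full support, and $E'$ denotes the Köthe dual of $E$.

### Uniformity

Kalton [Ka, §1] remarked that no non-uniform Calderón couple was known, and the two notions are still treated separately (see [ACN, §2]). For exponentially separated sequence lattices, he derived uniform block estimates from the Calderón property [Ka, Theorem 4.2]. For lattice couples, Cwikel and Nilsson [CN, Theorem 6.1] proved that each individual $K$-monotone space is uniformly $K$-monotone, with a constant depending on that space.

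**Theorem A.** *A Calderón couple $X$ is uniform in each of the following cases:*

1. *$X_0+X_1$ is separable;*
2. *$X_0$ and $X_1$ are Banach function lattices with the Fatou property;*
3. *$X$ is the dual of a regular couple, or $X_0$ and $X_1$ are reflexive.*

**Theorem B.** *There is a Calderón couple which is not uniform.*

The example is constructed in ZFC. It is not regular, and we do not decide whether a regular example exists.

### Duality

Astashkin, Maligranda and Tikhomirov [AMT, §4] proved that, for a Fatou lattice $E$, the couple $(E,E(w))$ is Calderón if and only if $(E',E'(w))$ is. Duality also holds for the couples classified by Kalton through shift properties, by [Ka, Proposition 2.1]. Both results rest on a geometric description of the couples in question. No such description is needed.

**Theorem C.** *If $X$ is a regular Calderón couple, then $(X_0^*,X_1^*)$ is a uniform Calderón couple. A couple of Banach function lattices with the Fatou property is Calderón if and only if $(X_0',X_1')$ is.*

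This contains the duality theorem of [AMT], because multiplication by $1/w$ carries $(E',E(w)')$ onto $(E'(w),E')$.

### The shift properties

Finitely many pairs $(x_k,y_k)$ of finitely supported sequences are *interlaced* if
$$\operatorname{supp}x_1<\operatorname{supp}y_1<\operatorname{supp}x_2<\cdots.$$
A sequence lattice has the *right shift property* (RSP) if $\|\sum y_k\|\le C\|\sum x_k\|$ for all interlaced pairs with $\|y_k\|\le\|x_k\|$. It has the *left shift property* (LSP) if $\|\sum x_k\|\le C\|\sum y_k\|$ for all interlaced pairs with $\|x_k\|\le\|y_k\|$.

For a rearrangement invariant (r.i.) space $Y$ on $[0,1]$, let $E_Y$ be the lattice on $\mathbb Z_-=\{-1,-2,\dots\}$ with norm $\|\sum\xi_j\chi_{[2^j,2^{j+1})}\|_Y$. The space $Y$ is *stretchable* if $E_Y$ has RSP, and *compressible* if $E_Y$ has LSP. Write $p_Y\le q_Y$ for its Boyd indices.

**Kalton's theorem** [Ka, §§1 and 5]. *Let $Y,Z$ be r.i. spaces on $[0,1]$ with the Fatou property. Then $(Y,L_\infty)$ is Calderón if and only if $Y$ is stretchable. If $q_Y<p_Z$, then $(Y,Z)$ is Calderón if and only if $Y$ is stretchable and $Z$ is compressible.*

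Kalton proved that the two properties coincide for Orlicz spaces. He asked whether a sequence lattice can have one shift property without the other [Ka, §2, Problem], and noted that he had no such r.i. space.

**Theorem D.** *There is a sequence lattice with the Fatou property which has RSP and fails LSP. Moreover, there is a stretchable, non-compressible r.i. space $Y$ on $[0,1]$ with the Fatou property such that $(Y,L_\infty)$ is a Calderón couple, while $(L_1,Y)$ and $(Y,Y^{1/2}L_\infty^{1/2})$ are not.*

Reversing the order of the coordinates gives LSP without RSP. The last assertion shows that the Calderón property does not pass to couples in the scale of Calderón products.

To my knowledge, Theorems A–D are new. Sections 4 and 5 are independent of each other and of Sections 2 and 3.

## 2. A category lemma

Throughout this section $X$ is a Calderón couple. We norm $\Sigma$ by $K(1,\cdot)$. The closure $\Sigma^\circ$ of $\Delta$ in $\Sigma$ consists of those $x$ with $K(0+,x)=0$ and $\lim_{t\to\infty}K(t,x)/t=0$. Put
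$$o(x,y)=\inf\{\|T\|:Tx=y\},\qquad c(x)=\sup_{y\prec x}o(x,y).$$
Uniformity means that $c$ is bounded. Note that $c(\lambda x)=c(x)$ for $\lambda\neq0$. The Hahn–Banach theorem for the norm $K(t,\cdot)$ gives rank-one operators showing that
$$o(x,u)\le J(t,u)/K(t,x)\qquad(x\ne0,\ u\in\Delta,\ t>0).\tag{2.1}$$

We use the *$K$-divisibility theorem* [BK, Theorem 3.2.7]. There is an absolute constant $\gamma\ge1$ such that, if $K(\cdot,y)\le\sum\varphi_i$ for finitely many nonnegative concave functions $\varphi_i$, then $y=\sum y_i$ with $K(\cdot,y_i)\le\gamma\varphi_i$.

Parts (a) and (b) of the next lemma are known (cf. [Cw]). We include the short proofs.

**Lemma 2.1.**

(a) *$c(x)<\infty$ for every $x$.*

(b) *There is $\kappa\ge1$ such that $\|y\|_j\le\kappa\sup_t t^{-j}K(t,y)$ for $j=0,1$. In particular, $y\in X_j$ if the supremum is finite.*

(c) *If $c$ is bounded on $\Sigma^\circ$, it is bounded on $\Sigma$.*

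*Proof.* (a) For $x\ne0$, the map $T\mapsto Tx$ is a bounded surjection onto the Banach space with norm $\sup_tK(t,y)/K(t,x)$. Apply the open mapping theorem.

(b) This is clear if $\Delta=\{0\}$. Otherwise apply (a) to a nonzero element of $\Delta$. We obtain $\kappa_0$ such that $K(t,h)\le\min(1,t)$ for all $t$ implies $J(1,h)\le\kappa_0$. If $K(\cdot,y)\le1$, write $y=y_0+h$ with $\|y_0\|_0+\|h\|_1\le2$. Then $K(t,h)\le\min(3,2t)$, so $\|y\|_0\le2+3\kappa_0$. The case $j=1$ is symmetric.

(c) Let $a=K(0+,x)$ and $b=\lim_{t\to\infty}K(t,x)/t$. If $a>0$, choose $x_0$ with $\|x_0\|_0\le2a$ and $x-x_0\in X_1$. Hahn–Banach for the seminorm $K(0+,\cdot)$ gives $o(x,u)\le\|u\|_0/a$ for $u\in X_0$. If $a=0$, put $x_0=0$. Choose $x_1$ symmetrically.

Then $x'=x-x_0-x_1\in\Sigma^\circ$ and $o(x,x')\le5$. If $y\prec x$, then $K(t,y)\le K(t,x')+2a+2bt$. By $K$-divisibility and (b), $o(x,y)\le5\gamma c(x')+4\gamma\kappa$. ∎

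**Lemma 2.2.** *There is a constant $A$ with the following property. For $x\in\Sigma^\circ$ and $y\prec x$, let $H(x,y)$ be the set of $z\in\Sigma^\circ$ for which some linear map $T$ on $\Sigma$ satisfies*
$$K(t,Tu)\le AK(t,u),\qquad K(t,y-Tx)\le A\min\{K(t,x),K(t,z)\}\tag{2.2}$$
*for all $u\in\Sigma$ and $t>0$. Then $H(x,y)$ is non-meagre in every nonempty open subset of $\Sigma^\circ$.*

By Lemma 2.1(b), every such $T$ is an operator on $X$ with $\|T\|\le\kappa A$.

*Proof.* Assume $\Sigma^\circ\ne\{0\}$, and put $G_C=\{v\in\Sigma^\circ:c(v)<C\}$. By Baire's theorem some $G_C$ is non-meagre. It is therefore non-meagre in every nonempty open subset of some ball $B(e,r)$. Shrinking the ball, we may assume $e\in\Delta$ and $\|e\|_\Sigma\ge2r$.

Suppose $r/2<\|v\|_\Sigma<r$. By (2.1), both $o(v,v+e)$ and $o(v+e,v)$ are at most $M=1+2J(1,e)/r$. Hence $c(v)\le M^2c(v+e)$. With $C_0=M^2C$, the set $G=G_{C_0}$ is thus non-meagre in every nonempty open subset of this shell. Since $G$ is invariant under dilations, the same holds throughout $\Sigma^\circ$.

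It remains to show that $G-x\subset H(x,y)$ with $A=\gamma(1+C_0)$. Let $x+z\in G$. Since $K(\cdot,y)\le K(\cdot,x+z)+K(\cdot,z)$, we can write $y=y'+y''$ with $y'\prec\gamma(x+z)$ and $y''\prec\gamma z$. Choose $T$ with $T(x+z)=y'$ and $\|T\|\le\gamma C_0$. Then $y-Tx=y''+Tz\prec Az$, and also $y-Tx\prec Ax$. ∎

**Lemma 2.3.** *Let $x\neq0$ and $\varphi=K(\cdot,x)$. Let $\omega(t)$ be the sum of the following terms: $t$ if $\varphi$ is bounded, and $1$ if $\varphi(t)/t$ is bounded. (The empty sum is $0$.) There is $\delta>0$, depending on $x$, such that*
$$K(\cdot,r)\le\min(\varphi,\delta\omega)\quad\Longrightarrow\quad o(x,r)\le4\gamma\kappa.$$

*Proof.* Suppose $\alpha=\sup\varphi<\infty$ and $K(t,u)\le\min(\alpha,\delta t)$. For small $\delta$, Lemma 2.1(b) gives
$$J(\alpha/\delta,u)\le\kappa\alpha\le2\kappa\varphi(\alpha/\delta).$$
So $o(x,u)\le2\kappa$ by (2.1). If $\beta=\sup\varphi(t)/t<\infty$ and $K(t,u)\le\min(\delta,\beta t)$, the same bound follows using $t=\delta/\beta$. Now split $r$ into at most two terms by $K$-divisibility. ∎

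**Proposition 2.4.** *In every Calderón couple, $c$ is bounded on $\Delta$.*

*Proof.* For $0\ne x\in\Delta$ we have $\omega(t)=1+t$. Given $y\prec x$, choose $z\in H(x,y)$ with $\|z\|_\Sigma\le\delta$. Then $K(\cdot,z)\le\delta\omega$. By (2.2) and Lemma 2.3, $o(x,y)\le\kappa A+4\gamma\kappa A$. ∎

## 3. Proofs of Theorems A and C

### Theorem A: the separable case

Fix $0\ne x\in\Sigma^\circ$ and $y\prec x$. Since $\Sigma$ is separable, closed balls of the space of bounded linear maps on $\Sigma$ are Polish in the strong operator topology. The conditions (2.2) are closed in $(z,T)$. Thus $H=H(x,y)$ is analytic, and so has the Baire property [Ke, Theorem 21.6]. By Lemma 2.2, $H$ is comeagre.

Take $\varphi,\omega,\delta$ from Lemma 2.3. Put $\psi=\varphi+\delta\omega$ and fix an integer $N\ge4\gamma A$.

**Claim.** *There are $z_1,\dots,z_N\in H$ such that, for each $t$, at most one $i$ has $K(t,z_i)>\psi(t)/N$.*

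For $z\in\Delta$, the definition of $\omega$ gives $K(t,z)/\psi(t)\to0$ at both $0$ and $\infty$. Hence
$$B(z)=\{t:K(t,z)\ge\psi(t)/N\}$$
is compact in $(0,\infty)$. Let $W_0$ be the set of tuples in $\Delta^N$ for which the sets $B(z_i)$ are pairwise disjoint. It contains the zero tuple. Its closure $W$ in $(\Sigma^\circ)^N$ is complete, and every tuple in $W$ has the required "at most one" property.

Let $O$ be open and dense in $\Sigma^\circ$, and fix $i$. For a tuple in $W_0$, the function $\psi/N-K(\cdot,z_i)$ is positive on the compact set $\bigcup_{l\ne i}B(z_l)$. We can therefore replace $z_i$ by an arbitrarily close element of $\Delta\cap O$ and remain in $W_0$. So the condition $z_i\in O$ defines a dense open subset of $W$. Baire's theorem in $W$ proves the claim.

Let $T_i$ correspond to $z_i$ in (2.2), and let $T=N^{-1}\sum T_i$. Then
$$K(\cdot,y-Tx)\le A\big(\varphi/N+\min(\varphi,\psi/N)\big)\le\frac{2A}{N}\varphi+A\min(\varphi,\delta\omega).$$
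By $K$-divisibility and Lemma 2.3, $y-Tx=y'+r$ with $y'\prec x/2$ and $o(x,r)\le4\gamma^2\kappa A$.

Thus for every $y\prec x$ there is an operator $T'$ with $y-T'x\prec x/2$ and $\|T'\|\le6\gamma^2\kappa A$. Iterating and summing a geometric series gives $c(x)\le12\gamma^2\kappa A$. Lemma 2.1(c) finishes the proof. ∎

### Theorem A: the other cases

In each case there is a linear map $\operatorname{Lim}$ from bounded sequences in $\Sigma$ to $\Sigma$ which extends the norm limit and satisfies
$$\|\operatorname{Lim}u_n\|_j\le\sup_n\|u_n\|_j\qquad(j=0,1).$$
In case 3, take the weak\* or weak limit along a free ultrafilter.

In case 2, fix a strictly positive $v\in X_0'\cap X_1'$. The sequence $(u_nv)$ is bounded in $L_1$. Let $\nu\in L_\infty^*$ be its weak\* limit along the ultrafilter, let $P$ be the band projection of $L_\infty^*$ onto $L_1$, and put $\operatorname{Lim}u_n=u=(P\nu)/v$. If $\|u_n\|_j\le1$ for all $n$, then
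$$\int|u||h|v\le|\nu|(|h|)\le\|hv\|_{X_j'}\qquad(h\in L_\infty).$$
By monotone convergence, $u$ lies in the unit ball of $X_j''=X_j$. A bounded sequence in $\Sigma$ is a sum of bounded sequences in $X_0$ and $X_1$, so $\operatorname{Lim}$ takes values in $\Sigma$.

Now let $x\in\Sigma^\circ$ and $y\prec x$. Choose $z_n\to0$ in $H(x,y)$, with corresponding operators $T_n$. Then $T_nx\to y$ in $\Sigma$. The operator $Tu=\operatorname{Lim}T_nu$ satisfies $Tx=y$ and $\|T\|\le\kappa A$. Apply Lemma 2.1(c). ∎

### Proof of Theorem C

Let $X$ be a Calderón couple. For $f\in\Delta^*$ put
$$K^*(t,f)=\sup\{f(u):J(1/t,u)\le1\}.$$
If $X$ is regular, this is the $K$-functional of the dual couple [BL, Theorem 2.7.1]. For function lattices, the order continuous functionals on $\Delta$ form the space $X_0'+X_1'$, and on it $K^*$ is the $K$-functional of $(X_0',X_1')$.

Suppose $K^*(\cdot,g)\le K^*(\cdot,f)$. We claim that there is $C$, depending only on $X$, such that
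$$g(x)\le\sup_{\|T\|\le C}f(Tx)\qquad(x\in\Delta).\tag{3.1}$$

Let $x\in\Delta$ and $\varphi=K(\cdot,x)$. Let $\tilde\varphi$ interpolate $\varphi$ linearly between $0$ and the points $t_k=2^k$, $|k|\le M$, and be constant afterwards. Both $\varphi$ and $\varphi(t)/t$ are bounded, so $\tilde\varphi\le\varphi\le2\tilde\varphi$ for large $M$. By concavity,
$$\tilde\varphi(t)=\sum_{|k|\le M}\alpha_k\min(1,t/t_k),\qquad\alpha_k\ge0.$$
By $K$-divisibility and Lemma 2.1(b), $x=\sum x_k$ with $J(t_k,x_k)\le2\gamma\kappa\alpha_k$.

Since $g(x_k)\le K^*(1/t_k,f)J(t_k,x_k)$, there are $y_k\in\Delta$ with $f(y_k)\ge g(x_k)$ and $J(t_k,y_k)\le4\gamma\kappa\alpha_k$. Their sum $y$ satisfies $f(y)\ge g(x)$ and $y\prec4\gamma\kappa x$. Proposition 2.4 now gives (3.1).

By (3.1) and the separation theorem, $g$ is the weak\* limit in $\Delta^*$ of a net $f\circ T_\alpha$ with $\|T_\alpha\|\le C$. Along an ultrafilter refining this net, define
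$$(Sh)(u)=\lim_\alpha h(T_\alpha u)\qquad(h\in\Delta^*,\ u\in\Delta).$$
Then $Sf=g$, and $|(Sh)(u)|\le C\|h\|_{X_j^*}\|u\|_j$ for $h\in X_j^*$. This proves the first assertion.

For lattices, take $f,g\in X_0'+X_1'$ and compose $S$ with the band projection of $\Delta^*$ onto the order continuous functionals. This projection fixes $g$ and does not increase moduli. By monotone convergence, the composition has norm at most $C$ on each $X_j'$. So $(X_0',X_1')$ is Calderón. The converse follows from $X_j''=X_j$. ∎

## 4. A non-uniform Calderón couple

We enlarge $c_0$ so that enough operators extend to give the Calderón property, while certain extensions must have large norm. Extensions of $c_0$ by almost disjoint families go back to [JL]. The countability argument in Step 1 below is that of [W].

Let $I=\{(k,n):k\ge1,\ 0\le n\le k\}$. A family of infinite sets is *almost disjoint* if distinct members have finite intersection.

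**Lemma 4.1.** *There are a free ultrafilter $\mathcal U$ on $\mathbb N$ and an almost disjoint family $\mathcal D$ of subsets of $I$ with the following property. Let $V\subset\ell_\infty(I)$ be the closed span of $c_0(I)$ and the functions $\chi_D$, $D\in\mathcal D$. Let $n\ge1$, $E\in\mathcal U$, $h:\mathbb N\to\mathbb N$, and finitely many maps $\rho_l:\mathbb N\to I$ be given.*

*Then uncountably many $D\in\mathcal D$ have the form $L'\times\{n\}$, where $L'$ consists of every second element of an infinite set $L\subset E\cap[n,\infty)$ such that:*

(a) *$j\ge h(k)$ whenever $k<j$ belong to $L$;*

(b) *for each $l$, either $\rho_l(k)=(k,n)$ for all $k\in L$, or $\lim_{k\in L}v(\rho_l(k))$ exists for every $v\in V$.*

*Proof.* Enumerate the rationals of $[0,1]$ as $(r_k)$, and call $r_k$ the *position* of $(k,n)$. The sets $E$ for which $\{r_k:k\in E\}$ is nowhere dense form a proper ideal containing the finite sets. Choose $\mathcal U$ disjoint from this ideal.

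There are $\mathfrak c$ choices of data $(n,E,h,(\rho_l))$. List them in a sequence of length $\mathfrak c$, each occurring uncountably often. At each stage we construct one set $D$ and mark finitely many points of $[0,1]$. The positions of the elements of $D$ will converge to a point, called the *limit* of $D$.

At a given stage fewer than $\mathfrak c$ points are marked. So there is an unmarked accumulation point $p$ of $\{r_k:k\in E\}$. Choose an infinite $L\subset E\cap[n,\infty)$ along which $r_k\to p$. Thin it so that (a) holds and, for each $l$:

- $\rho_l$ is constant or injective on $L$, and the positions of $\rho_l(k)$ converge to some $p_l$;
- either $\rho_l(k)=(k,n)$ throughout $L$, or $\rho_l(L)$ misses $L\times\{n\}$;
- if an earlier set $D'$ has limit $p_l$, then $\rho_l(L)$ is contained in $D'$ or disjoint from it.

For the second condition, first arrange that the equality holds always or never. If it never holds and $\rho_l$ is injective, select elements successively; each selected element excludes at most two others. If $\rho_l$ is constant, discard at most one element. Now put $D=L'\times\{n\}$, and mark $p$ and all the $p_l$.

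Distinct sets have distinct limits, so $\mathcal D$ is almost disjoint. To check (b), we may assume that $\rho_l$ is injective on $L$ and that $\rho_l(L)$ misses $L\times\{n\}$. If $D'\in\mathcal D$ has limit different from $p_l$, then $\rho_l(k)\notin D'$ for large $k\in L$. If its limit is $p_l$, then $D'$ is $D$ or an earlier set, and $\chi_{D'}\circ\rho_l$ is constant on $L$. Also $v(\rho_l(k))\to0$ for $v\in c_0(I)$. This proves (b). ∎

### The couple

Put $a_k=2^{-k^2}$ and $w_k=a_k^{-2}$. For $i=(k,n)$ write $w_i=w_k$. Let
$$X_1=\{u:\|u\|_1=\sup_i w_i|u(i)|<\infty\}.$$
This is a dense subspace of $c_0(I)$.

Call $S$ *admissible* if
$$(Su)(i)=\alpha_S(i)\,u(\sigma_S(i)),\qquad \sigma_S:I\to I,\quad|\alpha_S(i)|\le\min(1,w_{\sigma_S(i)}/w_i).$$
Admissible maps are contractions on $\ell_\infty(I)$ and on $X_1$, so they preserve $c_0(I)$. Let $\mathcal S$ consist of the identity and all admissible $S$ such that
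$$\lim_{k\to\mathcal U}\|Se_{(k,n)}\|_\infty\le1/n\qquad\text{for every }n\ge1.\tag{4.1}$$
The set $\mathcal S$ is closed under composition.

Let $Q=c_0(\mathcal D)$. By almost disjointness, $e_D\mapsto[\chi_D]$ defines an isometry $\beta:Q\to\ell_\infty(I)/c_0(I)$. Define the Banach space
$$X_0=\Big\{(u,q)\in\ell_\infty(I)\oplus_\infty\ell_1(\mathcal S;Q):\ [u]=\sum_{S\in\mathcal S}S\beta(q_S)\Big\}.$$
Identify $u\in c_0(I)$ with $(u,0)$. Then $X_1\subset c_0(I)\subset X_0$.

Every $S\in\mathcal S$ extends from $c_0(I)$ to a contraction of $X_0$, given by
$$(u,q)\mapsto(Su,q'),\qquad q'_{S''}=\sum_{SS'=S''}q_{S'}.$$

For $u\in c_0(I)$, the $K$-functional of $(X_0,X_1)$ equals that of $(c_0(I),X_1)$. Consequently
$$\max_i\min(1,tw_i)|u(i)|\le K(t,u)\le2\max_i\min(1,tw_i)|u(i)|.\tag{4.2}$$

### The couple is Calderón

Let $y\prec x$. If $x\notin c_0(I)$, take $\ell\in X_0^*$ vanishing on $c_0(I)$ with $\ell(x)=1$, and use the operator $\ell(\cdot)y$.

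If $x\in c_0(I)$, then $K(0+,y)=0$, so $y\in c_0(I)$. For each $k$, choose $n(k)$ maximizing $|x(k,n)|$. By (4.2) with $t=1/w_i$, for each $i$ there is $\sigma(i)$ of the form $(k,n(k))$ with
$$|y(i)|\le2\min(1,w_{\sigma(i)}/w_i)\,|x(\sigma(i))|.$$
Hence $y=2Sx$ for an admissible $S$ such that $Se_{(k,n)}=0$ unless $n=n(k)$.

At most one of the disjoint sets $\{k:n(k)=n\}$ belongs to $\mathcal U$. So the limit in (4.1) vanishes for all but at most one $n$. A positive multiple of $S$ therefore lies in $\mathcal S$, and $S$ extends to an operator on the couple.

### The couple is not uniform

Fix $n\ge1$ and put
$$x=\sum_{k\ge n}a_ke_{(k,n)},\qquad y=\sum_{k\ge n}a_ke_{(k,0)}.$$
These differ by a weight-preserving permutation of $I$, so their $K$-functionals are equal. Suppose $Tx=y$ and $\|T\|=M$. We prove that $M\ge3n/16$.

For $D\in\mathcal D$, let $\xi_D\in X_0$ have first component $\chi_D$ and second component $e_D$, placed at the index $\mathrm{Id}$. Write $T\xi_D=(u^D,q^D)$. We will use the following fact twice:
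$$\text{every finite sum }\textstyle\sum\pm\xi_D\text{ over distinct }D\text{ has norm at most }1\text{ modulo }c_0(I).\tag{4.3}$$

**Step 1: the first component.** Let $F_k(\xi)$ be the $(k,0)$ coordinate of the first component of $T\xi$. The restriction of $F_k$ to $c_0(I)$ is given by some $t_k\in\ell_1(I)$ of norm at most $M$. Put $t_{kj}=t_k(j,n)$ for $j\ge n$.

Boundedness of $T$ on $X_1$ gives, for $k>n$,
$$\sum_{j<k}|t_{kj}|\le M\frac{w_{k-1}}{w_k},\qquad\Big|\sum_{j<k}t_{kj}a_j\Big|\le M\frac{a_k^2}{a_{k-1}}.$$
Also $|\sum_{j>k}t_{kj}a_j|\le Ma_{k+1}$. Since $\sum_jt_{kj}a_j=a_k$, it follows that $t_{kk}\to1$. Choose $h$ so that $\sum_{j\ge h(k)}|t_{kj}|\le1/k$.

The functional $(u,q)\mapsto F_k(u,q)-\sum_it_k(i)u(i)$ vanishes on $c_0(I)$. By (4.3), its values at the $\xi_D$ are absolutely summable. Therefore, for all $D$ outside a countable set,
$$u^D(k,0)=\sum_{i\in D}t_k(i)\qquad\text{for all }k.\tag{4.4}$$

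**Step 2: the second component.** There is a finite $\mathcal S_0\subset\mathcal S$ such that
$$\sum_{S\notin\mathcal S_0}\|q^D_S\|\le1/8\qquad\text{for all }D.\tag{4.5}$$
Otherwise we could choose inductively distinct sets $D_l$ and disjoint finite sets $\mathcal S_l$ with $\sum_{S\in\mathcal S_l}\|q_S^{D_l}\|>1/8$. The average over signs of $\|\sum_{l\le r}\pm q^{D_l}\|$ would then exceed $r/8$. But $T$ preserves $c_0(I)$, the closure of $X_1$, so (4.3) bounds these norms by $M$. This is a contradiction for large $r$.

**Step 3: comparison.** Choose $E\in\mathcal U$ such that:

- $\alpha_S(k,0)$ varies by at most $1/n$ over $k\in E$, for each $S\in\mathcal S_0$;
- $\|Se_{(k,n)}\|_\infty\le2/n$ for $k\in E$ and $S\in\mathcal S_0\setminus\{\mathrm{Id}\}$.

Apply Lemma 4.1 with the maps $\rho_S(k)=\sigma_S(k,0)$, $S\in\mathcal S_0$. Among the resulting sets choose $D=L'\times\{n\}$ satisfying (4.4).

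For a sequence indexed by $L$, let $\operatorname{osc}$ denote its upper limit minus its lower limit. By Step 1 and Lemma 4.1(a), $u^D(k,0)-\chi_{L'}(k)\to0$ along $L$. Thus $\operatorname{osc}u^D(k,0)=1$.

Choose representatives $v_S\in V$ of $\beta(q^D_S)$ with $\|v_S\|_\infty=\|q_S^D\|$. By the definition of $X_0$ and (4.5),
$$1\le\frac14+\sum_{S\in\mathcal S_0}\operatorname{osc}\big[\alpha_S(k,0)\,v_S(\rho_S(k))\big].$$
If $\rho_S(k)=(k,n)$ on $L$, then $S\ne\mathrm{Id}$ and $|\alpha_S(k,0)|\le2/n$ on $L$. Otherwise $v_S(\rho_S(k))$ converges along $L$. In both cases the oscillation is at most $4\|q_S^D\|/n$.

Hence $1\le1/4+4M/n$, that is, $M\ge3n/16$. This proves Theorem B. ∎

## 5. The shift problem

### 5.1. An iterated norm

For a large integer $m$ put
$$b=m+2,\quad\varepsilon=8^{-m},\quad d=\varepsilon^{-m-1},\quad n_0=2d+1,\quad n=2n_0.$$
Since $\log n=O(m^2)$, we may assume
$$(1-\varepsilon)^{\log_{3/2}(32b^2n^2)}\ge1/2.\tag{5.1}$$

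Let $c_j=1-2^{j-m-1}$ for $1\le j\le m$. For $x\in\mathbb R_+^b$ define
$$D_i(x)=\varepsilon x_i+\sum_{j=i}^mc_jx_j\quad(1\le i\le b),\qquad N(x)=\sum_{j=1}^bx_j-\min_iD_i(x).$$
Equivalently, $N(x)=\max_i\sum_jg^i_jx_j$, where
$$g^i_j=1-\varepsilon\delta_{ij}-c_j\mathbf 1_{i\le j\le m}\in(0,1].$$
So $N(|x|)$ is a lattice norm, and $N(e_j)=1$ for all $j$.

Consider the full $b$-ary tree of height $n$, with its leaves ordered lexicographically. Identify each node with the interval of leaves below it. For a function $z$ on the leaves, put $|z|_v=|z(v)|$ if $v$ is a leaf, and
$$|z|_v=N(|z|_{v1},\dots,|z|_{vb})$$
if $v$ has children $v1,\dots,vb$. Let $E_m$ be the lattice with norm $\|z\|=|z|_{\rm root}$. Then $|z|_v=\|z\chi_v\|$.

**Lemma 5.1.** *If $v_1,\dots,v_r$ are disjoint nodes and $r\le2bn$, then $\sum_l|z|_{v_l}\le2\|z\|$.*

*Proof.* We show by induction on the height of $v$ that
$$|z|_v\ge(1-\varepsilon)^{\log_2r}\sum_l|z|_{v_l}$$
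for any $r\ge1$ disjoint nodes contained in $v$. This is trivial if one of them is $v$. Otherwise one of the children $i\in\{m+1,m+2\}$ contains at most $r/2$ of them. Apply $N(x)\ge\sum_jx_j-\varepsilon x_i$ and the induction hypothesis. The lemma follows from (5.1). ∎

**Proposition 5.2.** *$E_m$ has RSP with constant $66$.*

*Proof.* Let $(x_k,y_k)$ be interlaced, nonzero and nonnegative, with $\|y_k\|\le\|x_k\|=s_k$. Put $x=\sum x_k$ and $w=\sum(x_k+y_k)$. Let $I_k,J_k,P_k$ be the smallest intervals containing the supports of $x_k$, $y_k$ and $x_k+y_k$, respectively. Then $\|w\chi_{P_k}\|\le2s_k$.

**Step 1: a norming functional.** At each internal node $v$, choose $i$ minimizing $D_i(|w|_{v1},\dots,|w|_{vb})$, and put $g(vj)=g^i_j$. Call the child $vj$ *discounted* if $i\le j\le m$. Two facts follow from the choice of $i$.

**(A)** If $a$ is discounted and $a^+,a^{++}$ are its next two siblings, then
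$$|w|_a\le2\varepsilon\min(|w|_{a^+},|w|_{a^{++}}),\qquad g(a^+)\le4g(a).$$
Indeed, for $a=vj$ and $l>j$, the inequality $D_i\le D_l$ gives $c_j|w|_{vj}\le\varepsilon|w|_{vl}$, and $c_j\ge1/2$. Moreover $g(a)\ge2^{j-m-2}$ and $g(a^+)\le2^{j-m}$.

**(B)** If a child $a$ of $v$ is not discounted, then either $g(a)=1$, or $g(a)=1-\varepsilon$ and $|w|_v\ge\frac32|w|_a$.

Indeed, $g(a)\ne1$ forces $a=vi$ with $i\in\{m+1,m+2\}$. Then $a$ has the smaller norm of the last two children, so $|w|_v\ge(2-\varepsilon)|w|_a$.

Define $f({\rm root})=1$ and $f(vj)=f(v)g(vj)$. For a set $B$ of leaves put $\mu(B)=\sum_{\ell\in B}f(\ell)w(\ell)$. By induction on the height of $v$,
$$\mu(v)=f(v)|w|_v,\qquad\mu(B)\le f(v)\|w\chi_B\|\quad(B\subset v).$$
In particular,
$$\sum_k\mu(P_k)=\|w\|,\qquad\sum_k\mu(I_k)\le\|x\|.\tag{5.2}$$

**Step 2: light pairs.** Let $v_k$ be the smallest node containing $P_k$. Each $P_k$ crosses a boundary between two children of $v_k$, so a node equals $v_k$ for fewer than $b$ values of $k$. Call $k$ *light* if $s_k\le|w|_{v_k}/(4bn)$. There are $n$ levels of internal nodes, each of total $\mu$-mass $\|w\|$. Hence
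$$\sum_{k\ \rm light}\mu(P_k)\le\sum_{k\ \rm light}2f(v_k)s_k\le\sum_k\frac{\mu(v_k)}{2bn}\le\frac{\|w\|}2.\tag{5.3}$$

It now suffices to prove
$$\mu(J_k)\le32\mu(I_k)\qquad\text{whenever $k$ is not light}.\tag{5.4}$$
Indeed, (5.2)–(5.4) give $\|w\|\le\|w\|/2+33\|x\|$. Fix such a $k$.

**Step 3: good pieces.** The *pieces* of an interval are the maximal nodes contained in it. There are at most $2bn$ of them. By the triangle inequality, the pieces $K$ of $I_k$ satisfy $\sum|w|_K\ge s_k$.

Call a piece $K$ of $I_k$ *tiny* if $|w|_K\le s_k/(8bn)$. Tiny pieces contribute at most $s_k/4$ to this sum.

Call $K$ *shadowed* if it is contained in a discounted node $a$ with $a^+\subset P_k$. Let $\mathcal A$ be the set of nodes $a$ arising in this way. We estimate $\sum_{a\in\mathcal A}|w|_a$.

Call a node *lateral* if it contains no endpoint of $I_k$ but its parent contains one. Lateral nodes are pairwise disjoint, and there are at most $2bn$ of them. The parent of $a\in\mathcal A$ meets $I_k$ and is not contained in it, so it contains an endpoint of $I_k$.

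Let $e$ be the right endpoint of $I_k$. Put $a^*=a^+$ if $e\notin a^+$, and $a^*=a^{++}$ otherwise. Then $a^*$ is lateral, and the map $a\mapsto a^*$ is at most two-to-one. Moreover $a^*\subset P_k$ with at most one exception. Indeed, if $a^*\not\subset P_k$, then $a^+$ is the largest node which contains $e$ and lies in $P_k$.

Apply (A), using $a^+$ for the exceptional node and $a^*$ for the others. Lemma 5.1 for $w\chi_{P_k}$ gives
$$\sum_{a\in\mathcal A}|w|_a\le2\varepsilon\,(2\cdot4s_k+2s_k)=20\varepsilon s_k.$$
By Lemma 5.1 within each $a$, the shadowed pieces contribute at most $40\varepsilon s_k\le s_k/4$. Call the pieces that are neither tiny nor shadowed *good*. We have shown
$$\sum_{K\ \rm good}|w|_K\ge s_k/2.\tag{5.5}$$

**Step 4: comparison of coefficients.** Let $K$ be good and let $K'$ be a piece of $J_k$. We claim that $f(K')\le8f(K)$.

Let $u\subset v_k$ be the smallest node containing both. Let $a<a'$ be its children containing $K$ and $K'$. No node $v$ with $K\subset v\subsetneq a$ is discounted. For its next sibling would lie between $K$ and $K'$, hence in $P_k$, and $K$ would be shadowed. For the same reason, if $a$ is discounted then $a'=a^+$, and so $g(a')\le4g(a)$.

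Since $k$ is not light and $K$ is not tiny, $|w|_u/|w|_K\le32b^2n^2$. By (B) and (5.1), the product of $g(v)$ over the non-discounted nodes with $K\subset v\subset a$ is at least $1/2$. Whether or not $a$ is discounted, it follows that
$$f(K)\ge f(u)g(a')/8\ge f(K')/8.$$

Finally, let $\lambda$ be the maximum of $f(K')$ over the pieces of $J_k$. Lemma 5.1 gives $\mu(J_k)\le2\lambda s_k$. The claim and (5.5) give $\mu(I_k)\ge\lambda s_k/16$. This is (5.4). ∎

**Proposition 5.3.** *For the corresponding norm on the tree of height $n_0$, there are nonnegative vectors*
$$x=\sum\alpha_ke_{i_k},\qquad y=\sum\alpha_ke_{j_k},\qquad i_1<j_1<i_2<j_2<\cdots,$$
*with $\|x\|\ge2^{m-1}\|y\|>0$.*

*Proof.* Put $\lambda_j=\varepsilon^{m+1-j}$ for $j\le m+1$, and $\lambda_b=1$. Let $z=(t,\lambda_2,\dots,\lambda_b)$ with $0\le t\le\lambda_1$. For $i\le m$,
$$D_{i+1}(z)-D_i(z)=\varepsilon z_{i+1}-(\varepsilon+c_i)z_i\ge0,$$
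and $D_b(z)=D_{m+1}(z)$. So $i=1$ is a minimizer, and
$$N(t,\lambda_2,\dots,\lambda_b)=\Lambda+\theta t,\qquad\theta=2^{-m}-\varepsilon,$$
where $1\le\Lambda\le3$. Also $N(s,t,0,\dots,0)=s+t$ for $s,t\ge0$.

We construct pairs $x^l,y^l$ of the required form on the tree of height $2l+1$, starting from $x^0=e_1$ and $y^0=e_2$. On the tree of height $2l+3$, define $x^{l+1},y^{l+1}$ as follows.

- Below node $1$, give $x^{l+1}$ a single coordinate equal to $\lambda_1\|y^l\|$.
- Below node $21$, give $y^{l+1}$ a single coordinate equal to $\lambda_1\|y^l\|$.
- Below each node $2j$ with $j\ge2$, place a copy of the pair $\lambda_jx^l,\lambda_jy^l$.

All other coordinates are zero. Then
$$\|x^{l+1}\|=\lambda_1\|y^l\|+\Lambda\|x^l\|,\qquad\|y^{l+1}\|=(\Lambda+\theta\lambda_1)\|y^l\|.$$
Solving this recurrence gives
$$\frac1\theta-\frac{\|x^l\|}{\|y^l\|}=\Big(\frac1\theta-1\Big)\Big(1+\frac{\theta\lambda_1}{\Lambda}\Big)^{-l}.$$
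Now $\theta\lambda_1/\Lambda\ge2^{-m}\varepsilon^m/6\ge1/d$. Hence $\|x^d\|/\|y^d\|\ge1/(2\theta)\ge2^{m-1}$. ∎

Transfer these vectors to $E_m$ by placing each coordinate on the last leaf below the corresponding node of depth $n_0$. Their norms are unchanged. Call the resulting vectors $x^{(m)},y^{(m)}$.

### 5.2. RSP without LSP

Let $F$ be the $\ell_1$-sum of the spaces $E_m$ over all sufficiently large $m$. Place the summands on consecutive intervals partitioning $\mathbb Z_-$, preserving the order within each summand. Then $F$ has the Fatou property, and it fails LSP by Proposition 5.3.

It has RSP with constant $68$. Pairs supported in a single summand are handled by Proposition 5.2. Each summand meets the supports of at most two of the remaining pairs. For those pairs, therefore,
$$\sum\|y_k\|\le\sum\|x_k\|\le2\Big\|\sum x_k\Big\|.$$
This proves the first assertion of Theorem D.

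### 5.3. Making translations bounded

Extend sequences by zero outside $\mathbb Z_-$. For $j\in\mathbb Z_-$ define
$$(\tau_sz)(j)=z(j-s),\qquad(Rz)(j)=\sum_{s\ge0}2^{-s}z(j+s).$$
Let $\tilde F$ be the lattice with norm $\|z\|_\sim=\|R|z|\|_F$. It has the Fatou property, and $1\le\|e_j\|_\sim\le2$.

**Lemma 5.4.** *$\tilde F$ has RSP and fails LSP, and $\tau_1,\tau_{-1}$ are bounded on it.*

*Proof.* Unmarked norms are those of $F$, and $C=68$. If $z\ge0$ is supported in an interval $P$ with left endpoint $p$, then
$$Rz=\chi_PRz+(Rz)(p)\sum_{s\ge1}2^{-s}e_{p-s}.\tag{5.6}$$
In particular $\|Rz\|\le2\|\chi_PRz\|$.

*RSP.* Take nonnegative interlaced pairs with $\|Ry_k\|\le\|Rx_k\|$. Choose consecutive intervals $I_k=[a_k,p_k)$ and $J_k=[p_k,a_{k+1})$ containing their supports. Put $x=\sum x_k$ and $u_k=\chi_{I_k}Rx_k$. Then $\|Ry_k\|\le2\|u_k\|$ and $\sum u_k\le Rx$. By RSP in $F$,
$$\Big\|\sum_k\chi_{J_k}Ry_k\Big\|\le2C\|Rx\|.$$

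It remains to bound the tails of the $Ry_k$ in (5.6). For $s\ge1$, let $u_{k,s}$ be the restriction of $u_k$ to indices less than $p_k-s$. Since $(Rx_k)(j+1)\le2(Rx_k)(j)$,
$$(Ry_k)(p_k)\le2\|u_k\|\le2\|u_{k,s}\|+2^{s+1}(Rx_k)(p_k-s).$$
The sum of the tails is therefore pointwise at most
$$\sum_{s\ge1}2^{1-s}\sum_k\|u_{k,s}\|e_{p_k-s}+2Rx.$$
For each $s$, the nonzero pairs $(u_{k,s},\|u_{k,s}\|e_{p_k-s})$ are interlaced. So the displayed vector has norm at most $(2C+2)\|Rx\|$. Thus $\tilde F$ has RSP with constant $4C+2$.

*Failure of LSP.* Let $B=b^{n_0}$. The tree of $E_m$ has $B$ nodes of depth $n_0$, each containing $B$ leaves. The parts of $Ry^{(m)}$ that remain in the nodes where they originate have total norm at most $2\|y^{(m)}\|$. The rest has $\ell_1$-norm at most $2^{1-B}B\|y^{(m)}\|\le\|y^{(m)}\|$. Hence
$$\|y^{(m)}\|_\sim\le3\|y^{(m)}\|,\qquad\|x^{(m)}\|_\sim\ge\|x^{(m)}\|\ge2^{m-1}\|y^{(m)}\|.$$
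Since $1\le\|e_j\|_\sim\le2$, LSP fails.

*Translations.* We have $R\tau_{-1}|z|\le2R|z|$. Boundedness of $\tau_1$ follows by applying RSP separately to the even and odd coordinates, and then using the Fatou property. ∎

### 5.4. The rearrangement invariant space

Let $G$ be the $r$-convexification of $\tilde F$, with norm $\||z|^r\|_\sim^{1/r}$. Choose $r$ so large that
$$\|\tau_s\|_{G\to G}\le2^{|s|/10}\qquad(s\in\mathbb Z).$$
Convexification and multiplication by weights preserve both the validity and the failure of each shift property.

Write $f^{**}(t)=t^{-1}\int_0^tf^*$, and define
$$\|f\|_Y=\big\|\big(2^{j/2}f^{**}(2^j)\big)_{j<0}\big\|_G.$$
This is an r.i. norm on $[0,1]$ with the Fatou property.

For $f=\sum\xi_j\chi_{[2^j,2^{j+1})}$ we have
$$2^{j/2}|\xi_j|\le2^{j/2}f^{**}(2^j)\le\sum_{i<0}2^{-|i-j|/2}\,2^{i/2}|\xi_i|.$$
Since $\sum_s2^{-|s|/2}\|\tau_s\|_{G\to G}<\infty$, the norm of $E_Y$ is equivalent to $\|(2^{j/2}\xi_j)\|_G$. So $Y$ is stretchable and not compressible.

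To estimate the Boyd indices, extend $f$ by zero and let $f_s(t)=f(2^{-s}t)$ on $[0,1]$. Then $f_s^{**}(2^j)\le f^{**}(2^{j-s})$. The coordinates with $j<s$ are controlled by $2^{s/2}\tau_s$. Those with $s\le j<0$ contribute at most a constant times
$$\sum_{j\ge s}2^{s-j/2}\|f\|_{L_1}\le C2^{s/2}\|f\|_Y.$$
Thus $\|f_s\|_Y\le C2^{s/2+|s|/10}\|f\|_Y$, which gives
$$5/3\le p_Y\le q_Y\le5/2.$$

By Kalton's theorem, $(Y,L_\infty)$ is Calderón and $(L_1,Y)$ is not.

Finally, $Z=Y^{1/2}L_\infty^{1/2}$ is the $2$-convexification of $Y$. Hence $E_Z$ is the $2$-convexification of $E_Y$, and $Z$ is not compressible. Also $p_Z=2p_Y\ge10/3>q_Y$. By Kalton's theorem again, $(Y,Z)$ is not Calderón. This completes the proof of Theorem D. ∎
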